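\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\uL}{\underline{L}}
\newcommand{\uH}{\underline{H}}
\newcommand{\ahom}{\bar{a}}
\newcommand{\uhom}{\bar{u}}
\newcommand{\jj}{\mathbf{j}}
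\newcommand{\D}{\mathsf{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\indc}{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\DeclareMathOperator*{\osc}{osc}

\title{\bf\Large Sharp homogenization rates for Poisson point clouds\\ at every supercritical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the homogenization error for the graph Laplacian of a Poisson point cloud, jointly in the size~$R$ of the domain and the intensity~$\lambda$. For~$\lambda$ bounded away from the percolation threshold, and with no relation assumed between~$\lambda$ and~$R$, the~$L^2$ error in the Dirichlet problem is of order $R^{-2}+\lambda^{-1/2}R^{-1}$. In two dimensions the second term carries a factor~$\log^{1/2}R$. We prove matching upper and lower bounds. The proof also gives corrector estimates and a large-scale Lipschitz estimate with optimal dependence on~$\lambda$.
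\end{abstract}

\section{Introduction}

\subsection{Motivation and overview}

This paper determines how fast the graph Laplacian of a Poisson point cloud converges to the Euclidean Laplacian, as a function of both the size of the domain and the density of the points. Let~$\eta$ be a Poisson process of intensity~$\lambda$ in~$\Rd$, $d\geq2$, and join two points when their distance is at most one. If~$\lambda$ exceeds a critical value~$\lambda_c(d)$, this graph has a unique infinite component~$\eta_*$. We study Poisson's equation on~$\eta_*$ in a domain of size~$R$.

Two regimes have been treated, by different methods. For fixed~$\lambda>\lambda_c$, Armstrong and Venkatraman~\cite{AV} proved a large-scale Lipschitz estimate, corrector bounds, and an error estimate of order~$R^{-1}$ (times~$\log^{1/2}R$ if~$d=2$). Their work builds on~\cite{AS,AKM,AD}. See~\cite{Dario} for correctors on lattice percolation clusters and~\cite{AV2} for the spectrum. The constants in~\cite{AV} depend on~$\lambda$ in an unspecified way, so these results do not say what is gained by adding points.

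In graph-based learning one usually lets~$\lambda$ grow like a power of~$R$, and uses the law of large numbers in each unit ball; see for instance~\cite{CG,CGL}. Garc\'ia Trillos, Li and Venkatraman~\cite{GLV} obtain the error~$R^{-2}\log R$ for eigenpairs on manifolds when~$\lambda\gtrsim R^4\log R$, and they ask for the optimal rates in the intermediate range.

We answer this question for the Dirichlet problem in the model of~\cite{AV}, over the whole range~$\lambda_0\leq\lambda<\infty$, where~$\lambda_0>\lambda_c$ is arbitrary. Our three theorems correspond to the three theorems of~\cite{AV}, and the last is the main one.

\begin{itemize}
\item Theorem~\ref{t.reg} is a large-scale Lipschitz estimate which is uniform in~$\lambda$. Its minimal scale has the tail~$\exp(-c\lambda r)$, which is optimal in both variables.
\item Theorem~\ref{t.corr} shows that the correctors are of size~$\lambda^{-1/2}$, and that the homogenized coefficient differs from the averaged one by exactly the order~$\lambda^{-1}$.
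\item Theorem~\ref{t.error} gives matching upper and lower bounds on the homogenization error, for the solution and for its gradient.
\end{itemize}

The proof does not use subadditive quantities or the homogenization results of~\cite{AV}. Qualitative homogenization and the excess-decay argument of~\cite{AL,AS} first give a H\"older estimate. Following the sensitivity method of~\cite{NS,GO,GNO,Dario}, we then bound the effect on the corrector of adding \emph{one point}. This effect is of order~$\lambda^{-1}$, and there are~$\lambda$ points per unit volume, which explains the factor~$\lambda^{-1/2}$. A Poincar\'e inequality with exponent~$3/2$ turns this bound into an algebraic rate of homogenization. Running the same two arguments a second time gives the Lipschitz estimate and the optimal corrector bounds. The error estimate follows from a two-scale expansion which is accurate to second order, together with a barrier argument at the boundary. The lower bound on the fluctuations comes from the mean effect of an added point.

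Three matters are left open. We do not optimize the exponent~$s$ of stochastic integrability in Theorems~\ref{t.corr} and~\ref{t.error}. We do not track the constants as~$\lambda_0\downarrow\lambda_c$. Finally, unlike~\cite{CG,CGL,GLV}, we do not treat variable densities or manifolds.

\subsection{Problem formulation and statements of the main results}

We normalize all quantities so that they stay of order one as~$\lambda\to\infty$. For~$x,y\in\eta_*$ write~$x\sim y$ if~$0<|x-y|\leq1$. For~$u:\eta_*\to\R$ set
\[
\nabla u(x,y):=u(y)-u(x),\qquad \L u(x):=\frac1\lambda\sum_{y\sim x}\nabla u(x,y),\qquad m:=\frac1\lambda\sum_{x\in\eta_*}\delta_x .
\]
We call~$u$ \emph{harmonic in~$A$} if~$\L u=0$ on~$\eta_*\cap A$. We have~$\E m=\theta\,dx$, where the percolation probability~$\theta=\theta(\lambda)>0$ is nondecreasing. For functions~$F,G$ on oriented edges, let
\[
\langle F,G\rangle:=\frac1{2\lambda^2}\sum_{x\in\eta_*}\sum_{y\sim x}F(x,y)G(x,y),\qquad
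\|F\|_{L^2(A)}^2:=\frac1{2\lambda^2}\sum_{x\in\eta_*\cap A}\sum_{y\sim x}F(x,y)^2,
\]
and~$\|F\|:=\|F\|_{L^2(\Rd)}$. Thus~$\langle\nabla u,\nabla v\rangle=-\int v\,\L u\,dm$ for finitely supported~$v$. Norms of functions on~$\eta_*$ are taken with respect to~$m$, and norms of functions on~$\Rd$ with respect to Lebesgue measure. In~$\uL^p(A)$ the measure is divided by the volume~$|A|$. We use all of~$\eta_*\cap A$, whereas~\cite{AV} uses its largest component. We also set
\[
\|f\|_{\uH^{-1}(B_t)}:=|B_t|^{-1/2}\sup\Bigl\{\int fv\,dm\ :\ v=0\text{ outside }B_t,\ \|\nabla v\|\leq1\Bigr\}.
\]
Derivatives of smooth functions are denoted by~$\partial$, and repeated indices are summed. As in~\cite{AKM}, $X=\O_s(t)$ means that~$\E\exp((|X|/t)^s)\leq2$.

We recall the usual construction of the correctors. Let~$\ell_e(x):=e\cdot x$. Consider the Hilbert space of stationary antisymmetric edge fields, with squared norm~$\E\|F\|^2_{L^2([0,1)^d)}$. Then~$-\nabla\phi_e$ is the orthogonal projection of~$\nabla\ell_e$ onto the closure of the gradients of bounded stationary functions. This defines~$\phi_e$ up to a constant, and~$\psi_e:=\ell_e+\phi_e$ is harmonic. For~$|e|=1$ put
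\[
\ahom:=\E\|\nabla\psi_e\|^2_{L^2([0,1)^d)},\qquad \kappa:=\frac{\ahom}{\theta},\qquad \sigma:=\frac12\int_{B_1}(e\cdot h)^2\,dh .
\]
By isotropy these numbers do not depend on~$e$. The constant~$\sigma$ is the coefficient predicted by averaging. Finally, let
\[
\mu(r):=\log^{1/2}(2+r)\quad\text{if }d=2,\qquad \mu(r):=1\quad\text{if }d\geq3 .
\]

Fix~$\lambda_0>\lambda_c$. The following statements hold for every~$\lambda\geq\lambda_0$. The exponent~$s>0$ depends only on~$d$. The constants~$C,c$ depend only on~$(d,\lambda_0)$ unless we say otherwise.

\begin{theorem}[Large-scale $C^{0,1}$ regularity]\label{t.reg}
There is a random variable~$\X\geq1$ with
\begin{equation}\label{e.tail}
\P[\X>r]\leq\exp(-c\lambda r)\qquad\text{for all }r\geq C,
\end{equation}
such that, for all~$u:\eta_*\to\R$ and~$\X\leq r\leq R/2$,
\begin{equation}\label{e.lip}
\|\nabla u\|_{\uL^2(B_r)}\leq C\min\Bigl\{\|\nabla u\|_{\uL^2(B_R)},\,\frac1R\inf_{b\in\R}\|u-b\|_{\uL^2(B_R)}\Bigr\}+C\int_r^R\|\L u\|_{\uH^{-1}(B_t)}\frac{dt}t .
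\end{equation}
Conversely, if~\eqref{e.lip} holds with some constant~$A$ in place of~$C$ above a random scale~$\X'$, then $\P[\X'>r]\geq\exp(-C(A,d,\lambda_0)\lambda r)$ for all~$r\geq10$.
\end{theorem}

In the next statement~$[u]$ is a coarsened version of~$u$. It is a locally Lipschitz function on~$\Rd$, built from local averages of~$u$ in Section~\ref{ss.coarse}.

\begin{theorem}[Corrector estimates]\label{t.corr}
Let~$|e|=1$ and~$r\geq1$. If~$g$ is supported in~$B_r$ and has Lipschitz constant at most~$r^{-d-1}$, then
\begin{equation}\label{e.clt}
\int_{\Rd}g\,\nabla[\phi_e]=\O_s\bigl(C\lambda^{-1/2}r^{-d/2}\bigr).
\end{equation}
For every~$r\geq C$ there is such a~$g$ for which the first absolute moment of the left side is at least~$c\lambda^{-1/2}r^{-d/2}$. Moreover, for all~$x,y\in\Rd$,
\begin{equation}\label{e.incr}
\osc_{\eta_*\cap(B_1(x)\cup B_1(y))}\phi_e=\O_s\bigl(C\lambda^{-1/2}\mu(|x-y|)\bigr).
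\end{equation}
Finally, $c\lambda^{-1}\leq\sigma-\ahom\leq C\lambda^{-1}$ and~$|\kappa-\sigma|\leq C\lambda^{-1}$.
\end{theorem}

\begin{theorem}[Sharp homogenization error]\label{t.error}
Let~$U\subseteq B_1$ be a convex or~$C^{1,1}$ domain, let~$p\in[1,\infty)$, and let~$\|g\|_{C^4(\Rd)}\leq1$. For~$R\geq C$ set~$\uhom:=g(\cdot/R)$, and let~$u$ solve
\begin{equation}\label{e.dirichlet}
\L u=\kappa\Delta\uhom\quad\text{in }\eta_*\cap RU,\qquad u=\uhom\quad\text{in }\eta_*\setminus RU .
\end{equation}
Define
\[
\Er=\Er(\lambda,R):=R^{-2}+\lambda^{-1/2}R^{-1}\mu(R).
\]
Then, with~$C$ depending also on~$(U,p)$,
\begin{equation}\label{e.upper}
\|u-\uhom\|_{\uL^p(RU)}=\O_s(C\Er),\qquad R\,\|\nabla(u-\uhom)\|_{\uL^2(RU)}=\O_s\bigl(C(R^{-2}+\lambda^{-1/2})\bigr),
\end{equation}
and~$\sup_{\eta_*}|u-\uhom|=\O_s(C\Er\log^{1/s}R)$.

If~$\Delta^2g$ does not vanish identically in~$U$, then there are~$c>0$ and~$R_0$, depending only on~$(d,\lambda_0,U,g)$, such that for all~$R\geq R_0$,
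\begin{equation}\label{e.lower}
\E\bigl[\|u-\uhom\|^2_{\uL^2(RU)}\bigr]^{\frac12}\geq c\,\Er,\qquad R\,\E\bigl[\|\nabla(u-\uhom)\|^2_{\uL^2(RU)}\bigr]^{\frac12}\geq c\,(R^{-2}+\lambda^{-1/2}).
\end{equation}
\end{theorem}

For fixed~$\lambda$ the rate~$\Er$ is that of~\cite[Theorem 1.3]{AV}. Our formulation has a random prefactor in place of a minimal scale, and it assumes bounds on derivatives of the data. Some bound of this kind is necessary, since the equation samples~$\Delta\uhom$ at the points of the cloud. If~$g=0$ on~$\partial U$ and one imposes~$u=0$ outside~$RU$, then the solution changes by at most~$C/R$, by the maximum principle.

\begin{remark}
Rescale~$RU$ to~$U$. The connection radius becomes~$\ep=1/R$ and the intensity becomes~$n=\lambda R^d$. Whenever~$n\ep^d\geq\lambda_0$, the errors in~$L^2$ and in~$H^1$ have the exact orders
\[
\ep^2+\frac{\ep\,\mu(1/\ep)}{\sqrt{n\ep^d}}\qquad\text{and}\qquad\ep^2+\frac1{\sqrt{n\ep^d}} .
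\]
For~$d\geq3$ the best~$L^2$ rate is therefore~$n^{-2/(d+2)}$, attained at~$\ep\asymp n^{-1/(d+2)}$. At fixed~$\lambda$ one gets only~$n^{-1/d}$. For~$d=2$ the best rate is~$(\log n/n)^{1/2}$. The best~$H^1$ rate is~$n^{-2/(d+4)}$, which is the exponent found in~\cite{GLV}.
\end{remark}

\section{Large-scale geometry of the random graph}

Since~$[\lambda_0,\infty]$ is compact, it suffices to fix~$\lambda_1\in[\lambda_0,\infty]$ and to prove the theorems, with uniform constants, for all finite~$\lambda$ in some neighborhood~$I$ of~$\lambda_1$. We speak of the \emph{sparse case} if~$\lambda_1<\infty$ and of the \emph{dense case} if~$\lambda_1=\infty$. We choose~$I$ in this section and shrink it once more in Proposition~\ref{p.holder}.

The letter~$k$ denotes exponents depending only on~$d$. We write~$X\preceq t$ if~$X=\O_s(Ct)$ for some~$s(d)>0$, or equivalently if~$\E[|X|^q]^{1/q}\leq Cq^kt$ for all~$q\geq1$. This relation is preserved by sums, integrals, and products of boundedly many factors. Taking the maximum of~$j$ variables costs a factor~$\log^k(2j)$. If~$0\leq X\preceq1$, then~$\indc_{\{X\geq t\}}\preceq t^{-k}$ for each fixed~$k$. If in addition~$X_j\preceq (1+j)^k$ for all~$j$, then~$X_{\lceil X\rceil}\preceq1$.

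We write~$\{u\}(x,y):=\frac12(u(x)+u(y))$, so that~$\nabla(uv)=\{u\}\nabla v+\{v\}\nabla u$. For finitely supported~$\zeta$, expanding the squares gives
\begin{equation}\label{e.cacc.id}
\|\nabla(\zeta u)\|^2=-\int\zeta^2u\,\L u\,dm+\frac1{2\lambda^2}\sum_{x}\sum_{y\sim x}u(x)u(y)\,\nabla\zeta(x,y)^2 .
\end{equation}

\subsection{Good blocks}

Let~$L\geq10$ be an integer. The points of~$L\Zd$ are called \emph{sites}, and~$z,z'$ always denote sites. Two sites are \emph{adjacent} if~$|z-z'|_\infty=L$. Let~$Q_z,Q_z',Q_z''$ be the half-open cubes centered at~$z$ with sides~$L,3L,5L$, and let~$Q_A:=\bigcup_{z\in A}Q_z$. A point of~$\eta$ is \emph{long} if it is connected to a point at distance at least~$L/10$ from it. The \emph{core} of~$z$ is the set of long points in~$Q_z$.

In the sparse case, $z$ is \emph{good} if its core is nonempty, all long points of~$Q_z'$ are connected within~$\eta\cap Q_z''$, and~$\eta(Q_z'')\leq2\lambda_1(5L)^d$. In the dense case we take~$L=10$ and divide the blocks into cells of side~$1/(4d)$. Then~$z$ is \emph{good} if the number of points in each cell of~$Q_z''$ is between half and twice its mean. In both cases goodness and the core are determined by~$\eta\cap Q_z''$.

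Suppose that~$z$ is good and that its core lies in~$\eta_*$. Let~$u_z$ be the mean of~$u$ over the core. Then the core has at least~$c\lambda$ points, $\eta(Q_z'')\leq C\lambda$, and
\begin{equation}\label{e.block}
\|u-u_z\|_{L^2(Q_z')}\leq C\|\nabla u\|_{L^2(Q_z'')}.
\end{equation}
In the sparse case this is the Poincar\'e inequality on a connected graph of bounded size. In the dense case it follows by chaining, since any two points in equal or touching cells are neighbors.

The \emph{mass} of a finite set of sites is~$M(A):=\lambda|A|+\eta(Q_A)$. Given a small~$\ep_0(d)>0$, we can choose~$L$, $I$ and~$c_0>0$ such that, for all~$\lambda\in I$ and all finite~$A$,
\begin{equation}\label{e.peierls}
\E\bigl[\indc_{\{\text{all sites of $A$ are bad}\}}\,e^{c_0M(A)}\bigr]\leq\ep_0^{|A|}.
\end{equation}
Indeed, sites which are congruent modulo~$5L$ are independent. By H\"older's inequality it is therefore enough that~$\indc_{\{0\text{ is bad}\}}e^{c_0M(\{0\})}$ have norm at most~$\ep_0$ in~$L^{5^d}(\P)$. In the dense case~$\P[0\text{ is bad}]\leq Ce^{-c\lambda}$, and we take~$c_0$ small and then~$\lambda$ large. In the sparse case we use the following fact from~\cite{PP} and~\cite[Proposition 10.13]{Pen}. At intensity~$\lambda_1>\lambda_c$, the probability that the graph on~$\eta\cap Q_0''$ has two components of diameter at least~$L/10$ tends to zero as~$L\to\infty$. Hence so does~$\P[0\text{ is bad}]$. This probability is continuous in~$\lambda$, so we take~$L$ large, and then~$I$ and~$c_0$ small.

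We also need a uniform law of large numbers. Let~$\Theta(z)$ be the supremum of~$|\lambda^{-1}\sum_{y\in\eta}f(y)-\int f|$ over~$f=\indc_{Q_z}$ and over all~$f(y)=P(y-x)\indc_{\{|y-x|\leq1\}}$, where~$x\in Q_z$ and~$P$ is a monomial of degree at most two. These functions form a bounded VC-subgraph class. For such a class the supremum of the empirical process of an i.i.d.\ sample has Gaussian tails, uniformly in the sample size~\cite[Theorems 2.6.7 and 2.14.9]{VW}. Conditioning on~$\eta(Q_z')$ gives
\begin{equation}\label{e.theta}
\P[\Theta(z)>t]\leq C\exp\bigl(-c\lambda\min\{t,t^2\}\bigr),\qquad\text{and so}\qquad\Theta(z)\preceq\lambda^{-1/2}.
\end{equation}

\subsection{Coarsened functions}\label{ss.coarse}

A \emph{bad cluster} is a connected component~$K$ of the set of bad sites. By~\eqref{e.peierls}, all bad clusters are finite. The \emph{filling}~$\bar K$ is the complement of the infinite component of~$L\Zd\setminus K$. It lies in a cube of side~$L|K|$. Let~$\partial K$ be the set of sites outside~$\bar K$ which are adjacent to it. These sites are good and adjacent to~$K$, and~$\partial K$ is connected. The last fact holds in any graph whose cycle space is generated by triangles~\cite[Lemma 2]{Tim}.

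At most~$C(d)^j$ connected sets of~$j$ sites have a given site in their filling. Expanding the product below and using~\eqref{e.peierls}, we find for~$t\geq0$ and finite~$A$ that
\begin{equation}\label{e.product}
\E\prod_{K:\,\bar K\cap A\neq\emptyset}\bigl(1+te^{c_0M(K)}\bigr)\leq e^{t|A|}.
\end{equation}
In particular each site lies in finitely many fillings. Two fillings are either nested, or disjoint and not adjacent. The maximal fillings are called \emph{holes}.

A path through a hole can be rerouted along the boundary of the hole. So the sites outside the holes form an infinite connected set of good sites, and their cores lie in~$\eta_*$. It follows that a finite component of~$\eta$ either has diameter less than~$L/5$ or lies in the blocks of a single hole.

Let~$\pi(z):=z$ if~$z$ lies in no hole. If~$z$ lies in the hole~$\bar K$, let~$\pi(z)$ be the lexicographically first site of~$\partial K$. We define~$[u](z):=u_{\pi(z)}$, and extend~$[u]$ to~$\Rd$ by multilinear interpolation. For a large constant~$C_1$, set
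\begin{gather*}
W(z):=C_1\bigl(1+\max\{M(K):\bar K\cap(z+[-3L,3L]^d)\neq\emptyset\}\bigr),\\
N_u(z):=W(z)^{-d}\|\nabla u\|_{L^2(B_{W(z)}(z))},
\end{gather*}
where~$\max\emptyset=0$. By~\eqref{e.product}, $W(z)=\O_1(C)$. Since~$W(z)^{-2d}\leq C(1+|x-z|)^{-2d}$ for~$x\in B_{W(z)}(z)$, we have
\begin{equation}\label{e.overlap}
\begin{gathered}
\sum_{z\in A}N_u(z)^2\leq C\|\nabla u\|^2_{L^2(\bigcup_{z\in A}B_{W(z)}(z))},\\
N_u(z)^2\leq C\mathcal N_u(z)^2,\quad\text{where}\quad\mathcal N_u(z)^2:=\sum_{z'}(1+|z-z'|)^{-2d}\|\nabla u\|^2_{L^2(Q_{z'})}.
\end{gathered}
\end{equation}
We call~$z$ \emph{plain} if we are in the dense case and~$W(z)=C_1$. If~$z$ is plain, then~$\eta\cap Q_z''\subseteq\eta_*$. If it is not, then~$\lambda\leq CW(z)$. Hence, for each fixed~$k$,
\begin{equation}\label{e.plain}
\indc_{\{z\text{ is not plain}\}}\preceq\lambda^{-k}.
\end{equation}

\begin{lemma}\label{l.local}
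For every site~$z$ we have~$\eta(Q_z'')\leq C\lambda W(z)$. For every~$u:\eta_*\to\R$ and~$x\in\eta_*\cap Q_z$,
\begin{gather}
\sup_{z+[-L,L]^d}|\nabla[u]|+\|u-[u](z)\|_{L^2(Q_z')}\leq CW(z)^{3d}N_u(z),\label{e.local}\\
|u(x)-[u](z)|\leq CW(z)^{3d}N_u(z)+C|\L u(x)|.\label{e.local.sup}
\end{gather}
\end{lemma}

\begin{proof}
The first claim follows from the definition of mass. By~\eqref{e.block}, adjacent sites outside the holes satisfy~$|u_z-u_{z'}|\leq C\|\nabla u\|_{L^2(Q_z'')}$. Any other pair of adjacent sites lies in~$\bar K\cup\partial K$ for some hole. Since~$\partial K$ is connected,
\begin{equation}\label{e.hole}
\osc_{\bar K\cup\partial K}[u]\leq C|K|^{1/2}\Bigl(\sum_{z\in\partial K}\|\nabla u\|^2_{L^2(Q_z'')}\Bigr)^{1/2}.
\end{equation}
This gives the bound on~$\nabla[u]$.

If~$z$ is plain, the rest of~\eqref{e.local} is~\eqref{e.block}. In this case~$x$ has at least~$c\lambda$ neighbors, and the mean of~$u$ over them differs from~$u(x)$ by at most~$C|\L u(x)|$. This gives~\eqref{e.local.sup}.

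Suppose that~$z$ is not plain, so that~$\lambda\leq CW$, where~$W=W(z)$. A point of~$\eta_*\cap Q_z'$ which lies in a block of a hole~$\bar K$ is joined inside~$Q_{\bar K}$ to the core of a site of~$\partial K$. A shortest such path has at most~$C|\bar K|\leq CW^d$ edges, because it visits a set of diameter one at most twice. By Cauchy--Schwarz along this path, \eqref{e.block} and~\eqref{e.hole},
\[
\sup_{\eta_*\cap Q_z'}|u-[u](z)|\leq CW^{d/2+1}\|\nabla u\|_{L^2(B_W(z))}.
\]
Since~$m(Q_z')\leq CW$, both estimates follow.
\end{proof}

If~$v$ is bounded and stationary, then~$\E\nabla[v]=0$. By~\eqref{e.local} and~\eqref{e.overlap} this passes to the limit, so~$\E\nabla[\phi_e]=0$. Also~$[\ell_e]-\ell_e$ is~$L\Zd$-stationary, so~$\E\nabla[\psi_e]=e$. Then~\eqref{e.local} gives~$1\leq C\ahom^{1/2}$. The Mecke formula~\cite{LP} gives~$\E\|\nabla\ell_e\|^2_{L^2([0,1)^d)}\leq\sigma$ for~$|e|=1$. We may thus fix~$c_1>0$ with
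\[
2c_1\leq\ahom\leq\sigma\leq1/(2c_1)\qquad\text{for all }\lambda\in I.
\]

\subsection{Regular scales}

\begin{definition}
A scale~$R\geq1$ is \emph{$\delta$-regular} if the bad clusters whose fillings meet~$B_{8R}$ can be divided into \emph{ordinary} and \emph{exceptional} ones in such a way that
\[
\sum_{K\text{ ordinary}}M(K)^{100d^2}\leq C_2R^d,\qquad\sum_{K\text{ exceptional}}M(K)\leq\delta\lambda R .
\]
\end{definition}

\begin{lemma}\label{l.regular}
If~$C_2$ is large enough, then~$\P[R\text{ is not $\delta$-regular}]\leq\exp(-c\delta\lambda R)$ for all~$\delta>0$ and~$R\geq1$.
\end{lemma}

\begin{proof}
Let~$t:=\delta\lambda R^{1-d}/C_2$ and~$f(M):=\min\{M,tM^{100d^2}\}$. If~$\sum_Kf(M(K))\leq\delta\lambda R$, then~$R$ is~$\delta$-regular: declare~$K$ exceptional when~$f(M(K))=M(K)$. We have~$e^{c_0f(M)/2}\leq1+Cte^{c_0M}$. So~\eqref{e.product} gives
\[
\E\exp\Bigl(\frac{c_0}2\sum_Kf(M(K))\Bigr)\leq\exp(C\delta\lambda R/C_2).
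\]
Now apply Markov's inequality.
\end{proof}

The degrees are unbounded, so the Caccioppoli inequality requires a cutoff adapted to the cloud.

\begin{lemma}\label{l.cacc}
There is a random scale~$\mathcal M$ satisfying~\eqref{e.tail} such that, for all~$R\geq\mathcal M$ and all~$u$,
\[
\|\nabla u\|_{\uL^2(B_{R/2})}\leq CR^{-1}\|u\|_{\uL^2(B_R)}+C\|\L u\|_{\uH^{-1}(B_{3R/4})}.
\]
\end{lemma}

\begin{proof}
Consider self-avoiding paths of~$j$ sites which start in~$B_{j^2}$. By~\eqref{e.peierls}, the probability that one of them contains more than~$j/4$ bad sites is at most
\[
Cj^{2d}(2\cdot3^d)^j(\ep_0e^{-c_0\lambda})^{j/4}\leq Ce^{-c\lambda j}.
\]
Choose~$\mathcal M\geq C$ so that this does not happen for any~$j\geq\mathcal M/(20dL)$.

Let~$T(z)$ be the least number of steps joining two good sites on a path from~$B_{0.6R}$ to~$z$. Then~$T\geq cR$ outside~$B_{0.7R}$. Put~$\zeta:=(1-T(z)/(cR))_+$ on~$Q_z$. We have~$|\nabla\zeta|\leq C/R$. Moreover~$\nabla\zeta$ vanishes except on edges between good blocks, where degrees are at most~$C\lambda$. So the last term in~\eqref{e.cacc.id} is at most~$CR^{-2}\|u\|^2_{L^2(B_R)}$, and~$\|\nabla(\zeta^2u)\|\leq\|\nabla(\zeta u)\|+CR^{-1}\|u\|_{L^2(B_R)}$. The lemma follows from Young's inequality.
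\end{proof}

\section{Harmonic approximation and iteration}

In this section~$D(t):=\|\nabla u\|_{\uL^2(B_t)}$. We fix~$p_0:=2-1/d$. Its conjugate exponent~$p_0'$ is smaller than its Sobolev exponent~$p_0^*$. We also fix a small constant~$\delta_0>0$, determined by the next two proofs.

\begin{lemma}\label{l.det}
Let~$R\geq C$ be~$\delta$-regular with~$\delta\leq\delta_0$, and let~$u$ be harmonic in~$B_{4R}$. For every set~$A$ of sites in~$B_{3R/2}$,
\begin{equation}\label{e.UI}
\int_{Q_A}|\nabla[u]|+\frac1{\lambda^2}\sum_{x\in\eta_*\cap Q_A}\sum_{y\sim x}|\nabla u(x,y)|\leq C\bigl((|A|/R^d)^{1/4}+\delta\bigr)R^dD(4R).
\end{equation}
Moreover, for every~$\ep>0$, if~$R\geq C_\ep$ then
\begin{equation}\label{e.reverse}
D(R/4)\leq\ep D(4R)+C_\ep R^{-1}\inf_{b\in\R}\|[u]-b\|_{\uL^1(B_R)}.
\end{equation}
\end{lemma}

\begin{proof}
Normalize~$D(4R)=1$. Let~$S$ be the set of sites within~$\ell^\infty$-distance~$3L$ of the filling of an exceptional cluster. It is covered by cubes whose sides add up to at most~$C\delta R$. Call a radius~$t$ \emph{clean} if~$\partial B_t$ is at distance at least~$10dL$ from~$S$. The radii which are not clean have measure at most~$C\delta R$. Every hole which meets~$B_{8R}$ has diameter at most~$R/10$.

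By regularity, $\sum_{z\in B_{4R}\setminus S}W^{99d^2}\leq CR^d$, and in particular~$W\leq CR^{1/(99d)}$ at these sites. By~\eqref{e.overlap} and H\"older's inequality,
\begin{equation}\label{e.offS}
\sum_{z\in B_{7R/2}\setminus S}\bigl(N_u^2+(W^{3d}N_u)^{p_0}\bigr)\leq CR^d .
\end{equation}

\step1 We show that~$\osc_{\eta_*\cap B_{2R}}u\leq CR$ if~$d=2$. By~\eqref{e.offS} there is a clean~$t\in[2R,3R]$ such that the sum of~$W^{3d}N_u$ over the sites within distance~$5L$ of~$\partial B_t$ is at most~$CR$. By~\eqref{e.local} and~\eqref{e.local.sup}, the oscillation of~$u$ on~$\eta_*\cap(B_{t+1}\setminus B_t)$ is at most~$CR$. The claim follows from the maximum principle.

\step2 We prove~\eqref{e.UI}. Let~$A'$ consist of~$A$ and the sites adjacent to it. Treating good, ordinary and exceptional sites separately, we find
\[
\sum_{z\in A'}(\eta(Q_z)/\lambda)^2\leq C|A|+C(|A|R^d)^{1/2}+\delta^2R^2 .
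\]
By Cauchy--Schwarz this bounds the second term in~\eqref{e.UI}.

For the first term we sum~$|[u](z)-[u](z')|$ over adjacent pairs with~$z\in A$. Pairs outside the holes contribute at most~$C|A|^{1/2}R^{d/2}$. At most~$C|A|$ holes are involved. Each contributes at most~$C|K|$ nonzero differences, and these are bounded by~\eqref{e.hole}. The sets~$\partial K$ have bounded overlap, so a family of holes contributes at most~$C(\sum|K|^3)^{1/2}R^{d/2}$. For the ordinary holes, $\sum|K|^3\leq C(|A|R^d)^{1/2}$. For the exceptional ones, $\sum|K|^3\leq(\delta R)^3$, which suffices if~$d\geq3$. If~$d=2$, Step~1 shows that they contribute at most~$C\delta R\cdot R$.

\step3 We prove~\eqref{e.reverse}, using a radial cutoff and the Sobolev inequality on spheres as in~\cite{BS}. We may assume that the infimum is attained at~$b=0$. By~\eqref{e.offS} and Markov's inequality, there is a~$1$-separated set~$\mathcal S$ of at least~$R/8$ clean radii~$t\in[R/2,R]$ with
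\[
\|\nabla[u]\|_{\uL^{p_0}(\partial B_t)}\leq C,\qquad\|[u]\|_{\uL^1(\partial B_t)}\leq C\|[u]\|_{\uL^1(B_R)}.
\]
Use~$\zeta(x):=|\{t\in\mathcal S:t>|x|\}|/|\mathcal S|$ in~\eqref{e.cacc.id}. By Lemma~\ref{l.local},
\[
\|\nabla u\|^2_{L^2(B_{R/4})}\leq CR^{-2}\sum_{t\in\mathcal S}\ \sum_{z:\,\operatorname{dist}(Q_z,\partial B_t)\leq1}\bigl(W^{6d+1}N_u^2+W^2[u]^2\bigr)(z).
\]
By~\eqref{e.local} we may replace~$[u](z)^2$ by the mean of~$[u]^2$ over~$\partial B_t\cap(z+[-L,L]^d)$, at the cost of a term~$W^{6d+2}N_u^2$. Since~$W^{6d+2}\leq CR$, H\"older's inequality gives
\[
D(R/4)\leq CR^{-1/2}+CR^{-1}\max_{t\in\mathcal S}\|[u]\|_{\uL^{p_0'}(\partial B_t)}.
\]
On the sphere, $W^{1,p_0}$ embeds compactly in~$L^{p_0'}$. So for every~$\ep>0$ the last norm is at most~$\ep R+C_\ep\|[u]\|_{\uL^1(B_R)}$.
\end{proof}

We measure homogenization by the local defect in the relation between flux and gradient. The flux of~$u$ is
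\[
\jj_u(x):=\frac1{2\lambda}\sum_{y\sim x}(y-x)\nabla u(x,y),\qquad\text{so that}\qquad e\cdot\int g\,\jj_u\,dm=\langle\{g\}\nabla\ell_e,\nabla u\rangle .
\]
Fix~$0\leq\chi\in C_c^\infty(B_d)$ whose integer translates sum to one. For~$n\in L\N$ and~$y\in n\Zd$, let~$\chi_y:=\chi((\cdot-y)/n)$. For~$a>0$, let~$E_n(y,a)\in[0,\infty]$ be the least number such that
\[
\Bigl|\int\chi_y\,\jj_u\,dm-a\int\chi_y\nabla[u]\Bigr|\leq E_n(y,a)\,n^d\,\|\nabla u\|_{\uL^2(B_{4dn}(y))}
\]
for every~$u$ harmonic in~$B_{4dn}(y)$.

This quantity is nearly local. Let~$G_y$ be the event that every filling which meets~$B_{5dn}(y)$ has diameter at most~$n$. By~\eqref{e.product}, $\P[G_y^c]\leq Cn^de^{-c\lambda n}$. Let~$n$ be large. On~$G_y$, the holes meeting~$B_{5dn}(y)$ can be read from~$\eta\cap B_{8dn}(y)$. Also, a point of~$B_{4dn+1}(y)$ lies in~$\eta_*$ exactly when it is connected to a point at distance at least~$2n$. Hence for each~$\delta$ there is an event~$A_y$, determined by~$\eta\cap B_{8dn}(y)$, with
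\begin{equation}\label{e.localize}
A_y\cap G_y=\{E_n(y,a)>\delta\}\cap G_y .
\end{equation}

Let~$\alpha_0:=1/(4d+12)$. We call a scale~$R$ \emph{$\delta$-good} if it is~$\delta$-regular and, for every~$u$ harmonic in~$B_{4R}$, there is~$h$ with~$\Delta h=0$ in~$B_{R/2}$ and
\begin{equation}\label{e.approx}
\|[u]-h\|_{\uL^1(B_{R/2})}\leq C\delta^{\alpha_0}R\,D(4R).
\end{equation}
The constant here is the one produced by the next proof.

\begin{proposition}\label{p.approx}
Let~$\delta\leq\delta_0$, $\delta^{-1}\leq n\leq\delta R$, $a\in[c_1,1/c_1]$ and~$b\in[0,\lambda]$. If~$\P[E_n(0,a)>\delta]\leq\delta^2e^{-b}$, then
\[
\P[R\text{ is not $\delta$-good}]\leq\exp(-c\delta\lambda R)+C\exp\bigl(-c(1+b)\delta(R/n)^d\bigr).
\]
\end{proposition}

\begin{proof}
\step1 We count the points~$y\in n\Zd\cap B_{R}$ with~$E_n(y,a)>\delta$. We have~$\P[A_y]\leq q:=2\delta^2e^{-b}$. The events~$A_y$ split into~$C$ families of independent events. If more than~$\delta(R/n)^d$ of them occur, then at least~$j:=\lceil c\delta(R/n)^d\rceil$ occur in one family. This has probability at most~$C(Cq/\delta)^j\leq Cq^{j/4}$. We discard this event, and by Lemma~\ref{l.regular} also the event that~$R$ is not~$\delta$-regular.

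A filling of diameter larger than~$n$ violates at most~$C(|K|/n)^d$ of the events~$G_y$. By regularity, the sum of~$|K|^d$ over such fillings is at most~$(\delta R)^d+CR^d/n$. So by~\eqref{e.localize}, at most~$C\delta(R/n)^d$ points~$y$ have~$E_n(y,a)>\delta$.

\step2 Let~$u$ be harmonic in~$B_{4R}$ with~$D(4R)=1$. Let~$\zeta\in C_c^2(B_R)$ satisfy~$|\partial\zeta|+R|\partial^2\zeta|\leq1$. Then~$\partial\zeta=\sum_y\chi_y\partial\zeta(y)+O(n/R)$. From~$\langle\nabla u,\nabla\zeta\rangle=0$ and~\eqref{e.UI} we get
\[
\Bigl|a\int\nabla[u]\cdot\partial\zeta\Bigr|\leq C\delta R^d+\sum_{y\in n\Zd\cap B_R}\Bigl|\int\chi_y\,\jj_u\,dm-a\int\chi_y\nabla[u]\Bigr|.
\]
The terms with~$E_n(y,a)\leq\delta$ sum to at most~$C\delta R^d$. By Step~1 and~\eqref{e.UI}, the others sum to at most~$C\delta^{1/4}R^d$.

Thus~$v:=R^{-1}[u](R\,\cdot)$ satisfies~$\|\nabla v\|_{L^1(B_1)}\leq C$, and~$|\int v\Delta\zeta|\leq C\delta^{1/4}\|\zeta\|_{C^2}$ for~$\zeta\in C_c^2(B_1)$. Its mollification~$v_\rho$ at scale~$\rho:=\delta^{\alpha_0}$ satisfies, in~$B_{1/2}$,
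\[
\|v-v_\rho\|_{L^1}\leq C\rho,\qquad|\Delta v_\rho|\leq C\delta^{1/4}\rho^{-d-2}=C\rho .
\]
The harmonic function which agrees with~$v_\rho$ on~$\partial B_{1/2}$ gives~\eqref{e.approx}.
\end{proof}

\begin{lemma}\label{l.iterate}
There is~$\vartheta(d)\in(0,\frac1{16}]$ with the following property. Let~$r\geq C$, and suppose that every~$t\in\vartheta^{-\N}$ with~$t\geq r$ is~$\delta_t$-good, where~$\delta_t\leq\delta_0$. Then for all~$u$ and all~$R\geq2r$,
\[
D(r)\leq C\exp\Bigl(C_3\sum_{t\in\vartheta^{-\N}\cap[r,R]}\delta_t^{\alpha_0}\Bigr)\Bigl(D(R)+\int_r^R\|\L u\|_{\uH^{-1}(B_t)}\frac{dt}t\Bigr).
\]
\end{lemma}

\begin{proof}
\step1 Suppose first that~$u$ is harmonic in~$B_R$. Let~$t_0>t_1>\cdots$ be the elements of~$\vartheta^{-\N}\cap[r,R/4]$. If there are none, the claim is trivial. Put~$D_j:=D(4t_j)$ and~$\ep_j:=\delta_{t_j}^{\alpha_0}$. Let~$\Phi_j$ be the minimum of~$t_j^{-1}\|[u]-\ell\|_{\uL^1(B_{t_j})}$ over affine~$\ell$, and let~$P_j$ be the length of the gradient of a minimizer. By~\eqref{e.UI}, $\Phi_0+P_0\leq CD_0$. If~$\vartheta$ is small, then
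\[
\Phi_{j+1}\leq\tfrac12\Phi_j+C\ep_jD_j,\qquad P_{j+1}\leq P_j+C\Phi_j,\qquad D_{j+1}\leq\tfrac12D_j+C(\Phi_j+P_j).
\]
The first inequality follows from~\eqref{e.approx} and the interior~$C^2$ estimate for~$h$. The second is the triangle inequality, and the third is~\eqref{e.reverse}. Summing the first two gives~$\Phi_j+P_j\leq CD_0+C\sum_{i<j}\ep_iD_i$. By the third, $D_j$ obeys the same bound. Gr\"onwall's lemma concludes this step.

\step2 For general~$u$, let~$R_j:=2^{-j-1}R$. Let~$u_j$ be harmonic in~$B_{R_j}$ and equal to~$u$ outside. Then~$\|\nabla(u-u_j)\|\leq CR_j^{d/2}\|\L u\|_{\uH^{-1}(B_{R_j})}$. Let~$J$ be the largest index with~$R_J\geq r$, and write
\[
u=u_0+\sum_{j=1}^J(u_j-u_{j-1})+(u-u_J).
\]
Apply Step~1 to~$u_0$ in~$B_{R_0}$ and to~$u_j-u_{j-1}$ in~$B_{R_j}$. The resulting sum is bounded by the integral, since~$t^{d/2}\|\L u\|_{\uH^{-1}(B_t)}$ is nondecreasing in~$t$.
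\end{proof}

\section{Large-scale regularity}

We write~$\phi,\psi$ for~$\phi_e,\psi_e$ with~$|e|=1$, and~$\phi_i,\psi_i$ when~$e$ is the~$i$th basis vector. Fix a radial~$0\leq\Psi\in C_c^\infty(B_1)$ of integral one, and let~$\Psi_r:=r^{-d}\Psi(\cdot/r)$.

\subsection{A H\"older estimate}

Let~$J_u$ be the function equal to~$L^{-d}\int_{Q_z}\jj_u\,dm$ on each~$Q_z$. By orthogonality and isotropy, $\E[\jj_{\psi_e}m]=\ahom e\,dx$. Define
\[
\omega(r):=\max_{e\in\{e_1,\dots,e_d\}}\E\int_{Q_0}\bigl(|\nabla[\phi_e]*\Psi_r|+|J_{\psi_e}*\Psi_r-\ahom e|\bigr).
\]
For fixed~$\lambda$, the ergodic theorem gives~$\omega(r)\to0$ as~$r\to\infty$. The next lemma is a quantitative form of Tartar's method of oscillating test functions.

\begin{lemma}\label{l.defect}
For~$1\leq r\leq n$ we have~$\E\min\{1,E_n(0,\ahom)\}\leq C(\omega(r)+r/n)^c$.
\end{lemma}

\begin{proof}
We may assume that~$\tau:=\omega(r)+r/n$ is small. Let~$A:=\tau^{-\ep}\leq n$, with~$\ep(d)>0$ small. Outside an event of probability~$C/A$, the following hold for each basis vector~$e$:
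\begin{gather*}
\sum_{z\in B_{4dn}}W^{100d^2}+\|\nabla\phi\|^2_{L^2(B_{4dn})}+\|\nabla\psi\|^2_{L^2(B_{4dn})}\leq An^d,\\
\|\nabla[\phi]*\Psi_r\|_{\uL^1(B_{2dn})}+\|J_\psi*\Psi_r-\ahom e\|_{\uL^1(B_{2dn})}\leq A\tau .
\end{gather*}
Then~$W\leq n^{1/(50d)}$ in~$B_{4dn}$. In this proof~$\lesssim$ allows a factor~$CA^k$. Let~$u$ be harmonic in~$B_{4dn}$ with~$\|\nabla u\|_{\uL^2(B_{4dn})}\leq1$. Normalize each~$v\in\{u,\phi,\psi\}$ so that~$[v]$ has mean zero on~$B_{2dn}$. By~\eqref{e.local}, \eqref{e.overlap} and the H\"older and Sobolev inequalities, we have on~$B_{3dn}$
\begin{equation}\label{e.apriori}
\|\nabla[v]\|_{\uL^{p_0}}+\|J_v\|_{\uL^{p_0}}+n^{-1}\|[v]\|_{\uL^{p_0^*}}\lesssim1 .
\end{equation}
Test the equation for~$u$ with~$\chi_0\phi$, and the equation for~$\psi$ with~$\chi_0u$. This gives
\[
e\cdot\int\chi_0\,\jj_u\,dm=\langle\{\phi\}\nabla\chi_0,\nabla u\rangle-\langle\{u\}\nabla\chi_0,\nabla\psi\rangle .
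\]
By symmetry, $\{v\}(x,y)$ may be replaced by~$v(x)$ in both terms. In each block we then replace~$v$ by~$[v]$, using~\eqref{e.local}, and~$\chi_0$ by its linearization. The total error is~$\lesssim n^{d-1}\max W^{3d+1}\leq n^{d-1/2}$. With~$f:=[u]\,\partial\chi_0$ we obtain
\[
\Bigl|e\cdot\Bigl(\int\chi_0\,\jj_u\,dm-\ahom\int\chi_0\nabla[u]\Bigr)\Bigr|\lesssim\Bigl|\int[\phi]\,\partial\chi_0\cdot J_u\Bigr|+\Bigl|\int f\cdot(J_\psi-\ahom e)\Bigr|+n^{d-1/2}.
\]
Comparing~$[\phi]$ with~$[\phi]*\Psi_r$ and using the Poincar\'e inequality, we get~$n^{-1}\|[\phi]\|_{\uL^1(B_{2dn})}\lesssim\tau$. Interpolation with~\eqref{e.apriori} gives the bound~$\tau^c$ in~$\uL^{p_0'}$. So the first integral is~$\lesssim\tau^cn^d$. The second equals
\[
\int(f-f*\Psi_r)\cdot(J_\psi-\ahom e)+\int f\cdot(J_\psi*\Psi_r-\ahom e).
\]
By interpolation again, $f-f*\Psi_r$ is~$\lesssim\tau^c$ in~$\uL^{p_0'}(B_{2dn})$, and~$J_\psi*\Psi_r-\ahom e$ is~$\lesssim\tau^c$ in~$\uL^{(p_0^*)'}(B_{2dn})$. Since~$n^{-1}\leq\tau$, we conclude that~$E_n(0,\ahom)\leq CA^k\tau^c$ with~$c=c(d)$. It remains to take~$\ep$ small.
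\end{proof}

\begin{lemma}\label{l.dense}
In the dense case, $\P[E_n(0,\sigma)>C/n]\leq Cn^d\exp(-c\lambda n^{-4})$ for~$n\geq C$.
\end{lemma}

\begin{proof}
By~\eqref{e.product} and~\eqref{e.theta}, we may assume that all sites in~$B_{8dn}$ are plain and satisfy~$\Theta\leq n^{-2}$. Normalize~$u$ as in the previous proof, so that~$\|u\|_{\uL^2(B_{2dn})}\leq Cn$. By Taylor expansion,
\[
\frac1\lambda\sum_{y\sim x}\{\chi_0\}(x,y)\,(y-x)=\sigma\partial\chi_0(x)+O(n^{-2}).
\]
Summing by parts and using~\eqref{e.local}, we get
\[
\int\chi_0\,\jj_u\,dm=-\sigma\int u\,\partial\chi_0\,dm+O(n^{d-1})=-\sigma\int[u]\,\partial\chi_0+O(n^{d-1}).
\]
An integration by parts completes the proof.
\end{proof}

For~$\gamma\geq0$, let~$(\mathrm R_\gamma)$ be the statement that there is a random scale~$\X\preceq1$ such that, for all~$u$ and all~$\X\leq r\leq R/2$,
\[
\|\nabla u\|_{\uL^2(B_r)}\leq C\Bigl(\frac Rr\Bigr)^\gamma\Bigl(\|\nabla u\|_{\uL^2(B_R)}+\int_r^R\|\L u\|_{\uH^{-1}(B_t)}\frac{dt}t\Bigr).
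\]

\begin{proposition}\label{p.holder}
After shrinking~$I$, the statement~$(\mathrm R_{1/6})$ holds uniformly for~$\lambda\in I$.
\end{proposition}

\begin{proof}
Fix~$\delta\leq\delta_0$ with~$C_3\delta^{\alpha_0}\leq\frac16\log(1/\vartheta)$. We claim that there is~$n\geq1/\delta$ such that, for all~$\lambda$ near~$\lambda_1$, we have~$\P[E_n(0,a)>\delta]\leq\delta^2$ for some~$a\in[c_1,1/c_1]$. Given the claim, Proposition~\ref{p.approx} with~$b=0$ shows that a scale~$t\geq n/\delta$ fails to be~$\delta$-good with probability at most~$Ce^{-ct}$. Lemma~\ref{l.iterate} then gives~$(\mathrm R_{1/6})$.

In the dense case the claim follows from Lemma~\ref{l.dense}. In the sparse case take~$a:=(\lambda_1/\lambda)^2\ahom(\lambda_1)$. As a function of the configuration, $\lambda E_n(0,a)$ then does not depend on~$\lambda$. By Lemma~\ref{l.defect}, we can choose~$n$ such that~$\P[E_n(0,a)>\delta/2]\leq\delta^2/4$ at~$\lambda=\lambda_1$, and~$\P[G_0^c]\leq\delta^2/4$ for all~$\lambda\in I$. The claim now follows from~\eqref{e.localize}, since the probability of an event determined by a bounded region is continuous in~$\lambda$.
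\end{proof}

\subsection{The effect of adding a point}

Let~$\mathcal H$ be the Hilbert space of functions on~$\eta_*$, modulo constants, whose gradients are limits in~$\|\cdot\|$ of gradients of finitely supported functions. We say that~$v\in\mathcal H$ \emph{represents} a linear functional~$\Lambda$ if~$\langle\nabla v,\nabla\zeta\rangle=\Lambda(\zeta)$ for all~$\zeta\in\mathcal H$. Let~$\X(z)$ be the scale in~$(\mathrm R_\gamma)$ for balls centered at~$z$, and put~$\rho(z):=\X(z)+W(z)\preceq1$.

\begin{lemma}\label{l.kernel}
Assume~$(\mathrm R_\gamma)$ with~$\gamma\leq\frac16$. If~$|\Lambda(\zeta)|\leq YN_\zeta(z')$ for all~$\zeta$, and~$v$ represents~$\Lambda$, then
\[
N_v(z)\leq CY\bigl(\rho(z)+\rho(z')\bigr)^d(1+|z-z'|)^{2\gamma-d}.
\]
\end{lemma}

\begin{proof}
Since~$N_v(z)\leq\|\nabla v\|\leq Y$, we may assume that~$t:=|z-z'|/4\geq2(\rho(z)+\rho(z'))$. Then~$v$ is harmonic in~$B_t(z)$. So~$N_v(z)\leq C\rho(z)^{d/2}t^{\gamma-d/2}X$, where~$X:=\|\nabla v\|_{L^2(B_t(z))}$. Let~$v'$ represent~$\zeta\mapsto\langle\{\indc_{B_t(z)}\}\nabla v,\nabla\zeta\rangle$. Then~$\|\nabla v'\|\leq X$, and~$v'$ is harmonic in~$B_t(z')$. Hence
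\[
X^2=\Lambda(v')\leq YN_{v'}(z')\leq CY\rho(z')^{d/2}t^{\gamma-d/2}X.\qedhere
\]
\end{proof}

Fix a site~$z$, and let~$x$ be uniform in~$Q_z$ and independent of~$\eta$. A superscript~$x$ refers to the configuration~$\eta+\delta_x$, and~$\D_xZ:=Z^x-Z$. By the Mecke formula, the law of~$\eta+\delta_x$ has density~$\eta(Q_z)/(\lambda L^d)\preceq1$ with respect to~$\P$. So almost sure statements and bounds of the form~$\preceq$ carry over to it.

Let~$\mathcal V_x$ be the set of points of~$\eta_*$ within distance one of~$x$. If~$\mathcal V_x$ is empty, then~$\eta_*^x=\eta_*$. Otherwise the cluster gains~$x$ and the finite components adjacent to~$x$. A function which is harmonic at these new points is constant on them, and equal to its mean~$(u)_{\mathcal V_x}$ over~$\mathcal V_x$. Define
\[
b_x(u,v):=\lambda^{-2}\sum_{y\in\mathcal V_x}\bigl(u(y)-(u)_{\mathcal V_x}\bigr)\bigl(v(y)-(v)_{\mathcal V_x}\bigr).
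\]
By~\eqref{e.local},
\begin{equation}\label{e.bx}
b_x(u,u)\leq C\lambda^{-1}W(z)^{6d}N_u(z)^2 .
\end{equation}

\begin{lemma}\label{l.wx}
The restriction~$w_x$ of~$\psi^x-\psi$ to~$\eta_*$ belongs to~$\mathcal H$, and
\begin{equation}\label{e.wx}
\langle\nabla w_x,\nabla v\rangle=-b_x(\psi^x,v)\qquad\text{for all }v\in\mathcal H .
\end{equation}
Moreover,
\begin{equation}\label{e.wx.energy}
\|\nabla w_x\|^2+b_x(\psi^x,\psi^x)=b_x(\psi^x,\psi)\leq b_x(\psi,\psi).
\end{equation}
\end{lemma}

\begin{proof}
For finitely supported~$v$, \eqref{e.wx} is the difference of the equations for~$\psi^x$ and~$\psi$. It extends to~$\mathcal H$ once we know that~$w_x\in\mathcal H$. Taking~$v=w_x$ and using Cauchy--Schwarz then gives~\eqref{e.wx.energy}.

Let~$\psi_{R,y}$ be harmonic in~$B_R(y)$ and equal to~$\ell_e$ outside. The function~$\psi-\psi_{R,0}$ minimizes the energy of the edges touching~$B_R$ among functions equal to~$\phi$ outside~$B_R$. Compare it with~$\phi-v\indc_{B_R}$, where~$v$ is bounded and stationary and~$\nabla v$ is close to~$\nabla\phi$. This gives~$\E\|\nabla(\psi-\psi_{R,0})\|^2_{L^2(B_R)}=o(R^d)$.

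Let~$y$ be uniform in~$B_{1/2}$ and independent of~$(\eta,x)$. By stationarity, $\nabla\psi_{R,Ry}\to\nabla\psi$ on every edge, almost surely along a subsequence. The same then holds for~$\eta+\delta_x$. For large~$R$, the finitely supported function~$\psi^x_{R,Ry}-\psi_{R,Ry}$ satisfies the analogue of~\eqref{e.wx.energy}. These functions are therefore bounded in~$\mathcal H$, and their weak limit is~$w_x$.
\end{proof}

For~$r\geq1$, let~$\T_r$ be the set of functions supported in~$B_r$ with Lipschitz constant at most~$r^{-d-1}$. Fix an index~$i$ and define
\[
Z_1(g):=\int g\,\partial_i[\phi],\qquad Z_2(g):=e_i\cdot\int g\,\jj_\psi\,dm,\qquad Z_3(g):=\int g\,dm .
\]
Their means are~$0$, $\ahom(e\cdot e_i)\int g$ and~$\theta\int g$.

\begin{lemma}\label{l.sens}
Assume~$(\mathrm R_\gamma)$ with~$\gamma\leq\frac16$. Let~$g\in\T_r$ and~$G:=1+\mathcal N_\psi(z)+\mathcal N^x_{\psi^x}(z)$. There is~$Y\preceq1$ such that, for~$j=1,2,3$,
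\begin{gather}
|\D_xZ_j(g)|\leq\lambda^{-1}(r+|z|)^{2\gamma-d}\,YG,\label{e.sens}\\
\Bigl|\D_xZ_1(g)-\int g\,\partial_i[w_x]\Bigr|\leq\lambda^{-1}(r+|z|)^{-d-1}\,YG.\label{e.sens.coarse}
\end{gather}
\end{lemma}

\begin{proof}
The variable~$Y\preceq1$ may change from line to line.

\step1 We bound the local terms. Let~$\rho':=C(W(z)+W^x(z))$. Adding~$x$ affects goodness and cores only at sites within~$\ell^\infty$-distance~$2L$ of~$z$. A bad cluster which neither contains nor touches such a site is unchanged. So the two coarsenings~$[\phi^x]^x$ and~$[\phi^x]$ differ only at sites of~$B_{\rho'}(z)$, and where they differ both are averages of~$\phi^x$ over points of that ball. By Lemma~\ref{l.local} and~\eqref{e.overlap}, applied to~$\psi^x$, the oscillation of~$\phi^x$ in the ball is at most~$YG$.

If~$z$ is plain in both configurations, the only change is that one core, which has at least~$c\lambda$ points, gains the point~$x$. Otherwise~$\lambda\leq C\rho'$. In both cases~$|[\phi^x]^x-[\phi^x]|\leq\lambda^{-1}YG$. Integrating by parts, we bound the left side of~\eqref{e.sens.coarse} by~$\lambda^{-1}r^{-d-1}YG\indc_{\{|z|\leq r+2\rho'\}}$. This proves~\eqref{e.sens.coarse}.

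In the same way, the cluster gains only~$x$ if~$z$ is plain, and at most~$\eta(B_{\rho'}(z))+1$ points otherwise. By~\eqref{e.plain} it gains~$\preceq1$ points, all in~$B_{\rho'}(z)$. This proves~\eqref{e.sens} for~$Z_3$.

Next, $\D_xZ_2(g)-\langle\{g\}\nabla\ell_{e_i},\nabla w_x\rangle$ is the contribution of the edges at~$x$. It vanishes unless~$|x|\leq r+1$. By~\eqref{e.bx} and~\eqref{e.wx.energy}, it is at most
\[
\lambda^{-1}r^{-d}|\mathcal V_x|^{1/2}b_x(\psi^x,\psi^x)^{1/2}\leq\lambda^{-1}r^{-d}YG .
\]

\step2 It remains to bound~$\Lambda(w_x)$, where~$\Lambda(\zeta)$ is either~$\int g\,\partial_i[\zeta]$ or~$\langle\{g\}\nabla\ell_{e_i},\nabla\zeta\rangle$. Let~$v$ represent~$\Lambda$. By Lemma~\ref{l.wx} and~\eqref{e.bx},
\[
|\Lambda(w_x)|=|b_x(\psi^x,v)|\leq\lambda^{-1}YG\,N_v(z).
\]
We must show that~$N_v(z)\preceq(r+|z|)^{2\gamma-d}$. The functional~$\Lambda$ is a sum over~$z'\in B_{Cr}$ of functionals bounded by~$Cr^{-d}W(z')^{3d}N_\zeta(z')$. If~$|z|\geq2Cr$, the claim follows from Lemma~\ref{l.kernel}. The same decomposition gives~$\|\nabla v\|\preceq r^{-d/2}$.

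Suppose that~$|z|\leq2Cr$. Put~$\tilde v:=v$ for the first functional, and~$\tilde v:=v-g(z)\ell_{e_i}$ for the second. For finitely supported~$\zeta$, the pairing~$\langle\nabla\tilde v,\nabla\zeta\rangle$ is given by the formula for~$\Lambda(\zeta)$ with~$g-g(z)$ in place of~$g$. If~$\zeta$ is supported in~$B_t(z)$, then~$N_\zeta(z')=0$ unless~$|z'-z|\leq t+1+W(z')$. By Cauchy--Schwarz and~\eqref{e.overlap}, it follows that~$\|\L\tilde v\|_{\uH^{-1}(B_t(z))}\preceq tr^{-d-1}$ for~$t\geq1$. We also have~$\|\nabla\tilde v\|_{\uL^2(B_r(z))}\preceq r^{-d}$.

On the event~$\rho(z)\leq r/2$, the estimate~$(\mathrm R_\gamma)$ between the radii~$\rho(z)$ and~$r$ gives~$N_{\tilde v}(z)\preceq r^{\gamma-d}$. The same bound for~$N_v(z)$ follows. On the complement, $N_v(z)\leq(2\rho(z)/r)^{d/2}\|\nabla v\|\preceq r^{-d}$.
\end{proof}

\subsection{The Lipschitz estimate}

At this stage we know only two moments of~$\nabla\psi$. We therefore use the Poincar\'e inequality with exponent~$3/2$ from~\cite{Tra}:
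\begin{equation}\label{e.ppoincare}
\E|Z-\E Z|^{3/2}\leq2\lambda\int_{\Rd}\E|\D_xZ|^{3/2}\,dx .
\end{equation}
By truncation, it holds for every integrable~$Z$.

\begin{proof}[Proof of Theorem~\ref{t.reg}, upper bound]
\step1 We prove an algebraic rate. In Lemma~\ref{l.sens} we have~$\E\mathcal N_\psi(z)^2\leq C$, and hence~$\E G^{7/4}\leq C$. So~\eqref{e.sens} with~$\gamma=\frac16$ and~\eqref{e.ppoincare} give, for~$g\in\T_r$,
\[
\E|Z_j(g)-\E Z_j(g)|^{3/2}\leq C\sum_z(r+|z|)^{(1-3d)/2}\leq Cr^{-1/2}.
\]
Replacing~$\jj_\psi\,dm$ by~$J_\psi\,dx$ changes~$Z_2(g)$ by~$O(1/r)$ in~$L^1(\P)$. Thus~$\omega(r)\leq Cr^{-1/3}$.

If~$\lambda\leq n^8$, apply Lemma~\ref{l.defect} with~$r=n^{1/2}$. If~$\lambda>n^8$ and~$n$ is large, we are in the dense case and apply Lemma~\ref{l.dense}. We obtain~$\alpha\in(0,\frac12]$ such that, for every large~$n\in L\N$, there is~$a\in\{\ahom,\sigma\}$ with
\begin{equation}\label{e.rate}
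\P[E_n(0,a)>n^{-\alpha}]\leq n^{-2\alpha}\exp(-\lambda n^{-8}).
\end{equation}

\step2 Let~$r\geq C$ be an integer. For~$t\in\vartheta^{-\N}$ with~$t\geq r$, put~$\delta_t:=\delta_0(r/t)^{\alpha/(d+8)}$. Let~$n$ be the largest element of~$L\N$ with~$n^{d+8}\leq t$. Then~$n^{-\alpha}\leq\delta_t$ and~$\delta_t^{-1}\leq n\leq\delta_tt$. By~\eqref{e.rate}, Proposition~\ref{p.approx} applies with~$b=\lambda n^{-8}$. Since~$b(t/n)^d\geq\lambda t$,
\[
\P[t\text{ is not $\delta_t$-good}]\leq C\exp(-c\lambda\delta_tt)\leq C\exp\bigl(-c\lambda\sqrt{rt}\,\bigr).
\]
So with probability at least~$1-Ce^{-c\lambda r}$, every such~$t$ is~$\delta_t$-good. Let~$\X_0$ be the least integer~$r\geq C$ for which this happens. The sum~$\sum_t\delta_t^{\alpha_0}$ is bounded independently of~$r$. Hence Lemma~\ref{l.iterate} gives~\eqref{e.lip} above the scale~$\X_0$, with the first term of the minimum. Applying this in~$B_{R/2}$ and using Lemma~\ref{l.cacc} gives the second term. We take~$\X:=\max\{\X_0,\mathcal M\}$.
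\end{proof}

\section{Estimates on first-order correctors}

We now have~$(\mathrm R_0)$. Apply it to~$\psi$ and let~$R\to\infty$. By the ergodic theorem, $\|\nabla\psi\|_{L^2(Q_z)}\preceq1$. Hence~$G\preceq1$ in Lemma~\ref{l.sens}. We combine this with the following moment inequality for Poisson functionals~\cite[Section 4]{APS}: for~$q\geq2$,
\begin{equation}\label{e.APS}
\|Z-\E Z\|_{L^q(\P)}^2\leq Cq\,\Bigl\|\lambda\int_{\Rd}(\D_xZ)^2dx+\sum_{x\in\eta}\bigl(Z(\eta)-Z(\eta-\delta_x)\bigr)^2\Bigr\|_{L^{q/2}(\P)}.
\end{equation}

\begin{proposition}\label{p.conc}
Let~$g=\sum_rt_rg_r$ be a finite sum over~$r\in\{1,2,4,\dots\}$, with~$t_r\geq0$ and~$g_r\in\T_r$. Then, for~$j=1,2,3$,
\[
Z_j(g)-\E Z_j(g)\preceq\lambda^{-1/2}\Bigl(\sum_rt_r^2r^{-d}\Bigr)^{1/2}.
\]
The same holds for every translate of~$g$.
\end{proposition}

\begin{proof}
For~$x$ uniform in~$Q_z$, \eqref{e.sens} gives~$\D_xZ_j(g)\preceq\lambda^{-1}a_z$, where~$a_z:=\sum_rt_r(r+|z|)^{-d}$. We claim that~$Q_z$ contributes~$\preceq\lambda^{-1}a_z^2$ to the expression inside the norm in~\eqref{e.APS}. For the integral this is Jensen's inequality. For the sum, Jensen's inequality and the Mecke formula bound the~$q$th moment by
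\[
\lambda L^d\,\E\bigl[(\eta(Q_z)+1)^{q-1}|\D_xZ_j(g)|^{2q}\bigr].
\]
This proves the claim. By Schur's test,
\[
\sum_za_z^2\leq C\sum_{r\leq r'}t_rt_{r'}(r')^{-d}\log(2r'/r)\leq C\sum_rt_r^2r^{-d}.
\]
Translates are covered by~$L\Zd$-stationarity, after increasing each~$r$ by a bounded factor.
\end{proof}

By Newton's theorem there is a radial~$V\in C_c^\infty(B_2)$ with~$\Delta V=\Psi_1-\Psi_2$. We set
\begin{equation}\label{e.Vr}
V_r:=r^{2-d}V(\cdot/r),\qquad\text{so that}\qquad\Delta V_r=\Psi_r-\Psi_{2r}\quad\text{and}\quad\partial_iV_r\in Cr\,\T_{2r}.
\end{equation}
From now on we normalize~$[\phi_e](0)=0$.

\begin{proof}[Proof of Theorem~\ref{t.corr}, upper bounds]
\step1 The estimate~\eqref{e.clt} is a case of Proposition~\ref{p.conc}. On each interpolation cell, $\nabla[\phi]$ lies in a fixed finite-dimensional space. It is thus controlled by finitely many translates of elements of~$\T_1$, and so~$\sup_{Q_z}|\nabla[\phi]|\preceq\lambda^{-1/2}$.

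Let~$R$ be a power of two comparable to~$1+|z|$. By~\eqref{e.Vr} and Proposition~\ref{p.conc}, at every point of~$\Rd$,
\[
[\phi]*(\Psi_1-\Psi_R)\preceq\lambda^{-1/2}\mu(R),\qquad\nabla[\phi]*\Psi_R\preceq\lambda^{-1/2}R^{-1}.
\]
Hence~$[\phi](z)\preceq\lambda^{-1/2}\mu(|z|)$.

\step2 We show that~$\|\nabla\phi\|_{L^2(Q_0)}\preceq\lambda^{-1/2}$. We already know that it is~$\preceq1$. Let~$T$ be a large constant. Suppose first that all sites in~$B_{4T}$ are plain. Use~\eqref{e.cacc.id} with a Lipschitz cutoff between~$B_{T+1}$ and~$B_{2T}$. Since~$|\L\phi|=|\L\ell_e|\leq C\Theta$, the estimate~\eqref{e.local} gives
\[
\|\nabla\phi\|_{L^2(B_T)}\leq CT^{-1}\|\nabla\phi\|_{L^2(B_{3T})}+C_T\max_{z\in B_{3T}}\bigl(|[\phi](z)|+\Theta(z)\bigr).
\]
The last term is~$\preceq C_T\lambda^{-1/2}$. On the complementary event, the left side is~$\preceq C_T\lambda^{-1/2}$ by~\eqref{e.plain}. Now take~$L^q(\P)$ norms, and cover~$B_{3T}$ by~$C(d)$ translates of~$B_T$. If~$T$ is large, stationarity allows us to absorb the first term on the right.

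\step3 By~\eqref{e.local.sup} and Steps~1 and~2,
\begin{equation}\label{e.phi.sup}
\sup_{\eta_*\cap Q_z}|\phi-[\phi](z)|\preceq\lambda^{-1/2},\qquad\sup_{\eta_*\cap Q_z}|\phi|\preceq\lambda^{-1/2}\mu(|z|).
\end{equation}
This gives~\eqref{e.incr}, by stationarity. By orthogonality,
\begin{equation}\label{e.pyth}
\ahom=\E\|\nabla\ell_e\|^2_{L^2([0,1)^d)}-\E\|\nabla\phi\|^2_{L^2([0,1)^d)}.
\end{equation}
If the finite components were included, the first term would equal~$\sigma$, by the Mecke formula. Finite components meet no plain block. So by~\eqref{e.plain} the first term lies in~$[\sigma-C/\lambda,\sigma]$, and likewise~$1-\theta\leq C/\lambda$. The upper bounds on~$\sigma-\ahom$ and~$|\kappa-\sigma|$ follow.
\end{proof}

\section{Convergence of the Dirichlet problem}

For a smooth function~$\uhom$, we write~$\hat u:=\uhom+\phi_i\partial_i\uhom$ for its two-scale expansion. A bound~$\preceq$ is said to hold \emph{on blocks} if, for each~$z$, it holds for the supremum over the points of~$\eta_*\cap Q_z$, or over the edges at these points.

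\subsection{The two-scale expansion}

\begin{lemma}\label{l.twoscale}
Let~$R\geq C$, and let~$\uhom\in C_c^4(B_{2R})$ satisfy~$|\partial^j\uhom|\leq R^{-j}$ for~$j\leq4$. Then~$\L\hat u-\kappa\Delta\uhom\preceq\Er/R$ on blocks. Moreover, for all~$\zeta:\eta_*\to\R$,
\begin{equation}\label{e.twoscale}
\langle\nabla\hat u,\nabla\zeta\rangle+\kappa\int\zeta\,\Delta\uhom\,dm=\sum_{z\in B_{6R}}\Lambda_z(\zeta)+\int h\,[\zeta].
\end{equation}
Here the~$\Lambda_z$ are linear and satisfy~$|\Lambda_z(\zeta)|\leq Y_zN_\zeta(z)$ with~$Y_z\preceq\Er/R$. The function~$h$ is supported in~$B_{5R}$, and~$h(x)\preceq\Er/R^2$ for every~$x$.

The decomposition also holds with~$\ahom\int[\zeta]\Delta\uhom\,dx$ as the second term on the left, provided that~$\Er$ is replaced by~$\mu(R)/R$.
\end{lemma}

\begin{proof}
\step1 The trapezoid rule gives, on every edge,
\[
\nabla\uhom=\{\partial_i\uhom\}\nabla\ell_{e_i}+O(R^{-3}),\qquad\nabla\partial_i\uhom=\{\partial_{ij}\uhom\}\nabla\ell_{e_j}+O(R^{-4}).
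\]
By the first identity, $\nabla\hat u=\{\partial_i\uhom\}\nabla\psi_i+\{\phi_i\}\nabla\partial_i\uhom+O(R^{-3})$. By~\eqref{e.phi.sup}, the last two terms are~$\preceq\Er/R$ on blocks. Testing the equation for~$\psi_i$ with~$\zeta\partial_i\uhom$ gives
\[
\langle\{\partial_i\uhom\}\nabla\psi_i,\nabla\zeta\rangle=-\langle\{\zeta\}\nabla\partial_i\uhom,\nabla\psi_i\rangle .
\]
Insert the second identity, and use~$\{\zeta\}\{f\}=\{\zeta f\}-\frac14\nabla\zeta\nabla f$ with~$f=\partial_{ij}\uhom$. Since~$\nabla\psi_i\preceq1$ on blocks, the left side of~\eqref{e.twoscale} equals
\[
\langle F,\nabla\zeta\rangle+\int\zeta\,(f_0-\xi_{ij}\partial_{ij}\uhom)\,dm,\qquad\xi_{ij}:=e_j\cdot\jj_{\psi_i}-\kappa\delta_{ij}.
\]
Here~$F\preceq\Er/R$ and~$f_0\preceq R^{-4}$ on blocks, and both are supported in~$B_{2R+1}$. We have
\[
|\xi_{ij}|\leq C\Theta+|\jj_{\phi_i}|+|\kappa-\sigma|\preceq\lambda^{-1/2}\quad\text{on blocks.}
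\]
Hence~$f_0-\xi_{ij}\partial_{ij}\uhom\preceq\Er/R$ on blocks. This proves the first claim.

\step2 The term~$\langle F,\nabla\zeta\rangle$ has the form~$\sum_z\Lambda_z(\zeta)$. By~\eqref{e.local}, so does the error made in replacing~$\zeta$ by~$[\zeta]*\Psi_1$ in the integral. We put~$\Psi_1*(f_0m)$ into~$h$.

Let~$\nu:=-\xi_{ij}\partial_{ij}\uhom\,m$. Since~$\kappa\theta=\ahom$, this measure has mean zero. Let~$R'\in[R,2R)$ be a power of two, and let~$\mathcal K:=V_1+V_2+V_4+\dots+V_{R'/2}$. By~\eqref{e.Vr},
\[
\int[\zeta]*\Psi_1\,d\nu=\int[\zeta]\,(\Psi_{R'}*\nu)-\int\nabla[\zeta]\cdot(\partial\mathcal K*\nu).
\]
Proposition~\ref{p.conc}, applied to~$Z_2$ and~$Z_3$, gives at every point
\[
\Psi_{R'}*\nu\preceq\lambda^{-1/2}R^{-2-d/2}\leq\Er/R^2,\qquad\partial\mathcal K*\nu\preceq\lambda^{-1/2}R^{-2}\mu(R)\leq\Er/R .
\]
This proves~\eqref{e.twoscale}. For the last claim, replace both~$\zeta$ and~$[\zeta]$ by~$[\zeta]*\Psi_1$ in the difference of the two left sides. The error has~$Y_z\preceq R^{-2}$. Then repeat this step with~$\nu=\kappa\Delta\uhom\,(m-\theta\,dx)$.
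\end{proof}

\begin{proposition}\label{p.pointwise}
For~$\uhom$ as in Lemma~\ref{l.twoscale}, there is~$\tilde u:\eta_*\to\R$ with~$\L\tilde u=\kappa\Delta\uhom$ in~$B_{2R}$ such that
\[
\|\nabla(\tilde u-\hat u)\|\preceq R^{d/2-1}\Er,\qquad\sup_{\eta_*\cap Q_z}|\tilde u-\uhom|\preceq\Er\quad\text{for every }z\in B_{3R/2}.
\]
\end{proposition}

\begin{proof}
The first coordinate of~$\pi(z)$ is at most that of~$z$. So if~$\zeta$ is supported in~$B_{2R}$, then~$[\zeta]=0$ on~$\{x_1\leq-3R\}$. For such~$\zeta$,
\[
\int h\,[\zeta]=\int_{\{x_1>-3R\}}H\,\partial_1[\zeta],\qquad H(x):=\int_0^\infty h(x+te_1)\,dt\preceq\Er/R .
\]
On these~$\zeta$, the functional~\eqref{e.twoscale} therefore agrees with a sum~$\sum_{z'\in B_{CR}}\Lambda_{z'}'$, where~$|\Lambda_{z'}'(\zeta)|\leq Y_{z'}N_\zeta(z')$ and~$Y_{z'}\preceq\Er/R$. Let~$v_{z'}$ represent~$\Lambda'_{z'}$, normalized by~$[v_{z'}](0)=0$. Put~$v:=\sum v_{z'}$ and~$\tilde u:=\hat u-v$. Then~$\tilde u$ solves the equation, and the bound on~$\|\nabla v\|$ follows from~\eqref{e.overlap}.

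By Lemma~\ref{l.kernel} with~$\gamma=0$, we have~$N_{v_{z'}}(y)\preceq(\Er/R)(1+|y-z'|)^{-d}$ at every site~$y$. Join~$0$ and~$z$ by a path of sites which follows a ray from~$z'$ and then an arc of the sphere centered at~$z'$ through the farther of the two points. Summing~\eqref{e.local} along this path gives
\[
[v_{z'}](z)\preceq(\Er/R)\bigl((1+|z'|)^{1-d}+(1+|z-z'|)^{1-d}\bigr).
\]
Summing over~$z'$, we get~$|[v](z)|+N_v(z)\preceq\Er$. In~$B_{2R}$ we have~$\L v=\L\hat u-\kappa\Delta\uhom\preceq\Er/R$ on blocks. We conclude by~\eqref{e.local.sup} and~\eqref{e.phi.sup}.
\end{proof}

\subsection{The boundary layer}

We use two properties of~$U$. It satisfies a uniform exterior ball condition, and at most~$CR^{d-1}$ blocks come within distance one of~$\partial(RU)$. The next lemma is a boundary Lipschitz estimate in the spirit of~\cite{AL}, proved here with barriers.

\begin{lemma}\label{l.torsion}
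Let~$-\L T=1$ in~$\eta_*\cap RU$, with~$T=0$ in~$\eta_*\setminus RU$. Then for every~$x_0\in\partial(RU)$,
\[
\sup_{\eta_*\cap B_{2dL}(x_0)}T\preceq R .
\]
\end{lemma}

\begin{proof}
By stationarity we may assume that~$x_0=0$, so that~$RU\subseteq B_{2R}$. Let~$B_\varrho(y_0)$ be an exterior ball for~$U$ at~$0$. Put~$\beta(x):=CR(\varrho^{-d}-|x/R-y_0|^{-d})$, modified smoothly in~$B_{R\varrho/2}(Ry_0)$. Then~$\beta(0)=0$ and~$|\partial^j\beta|\leq CR^{1-j}$ for~$1\leq j\leq4$. In~$RU$ we have~$\beta\geq0$, $|\partial\beta|\geq c$ and~$\kappa\Delta\beta\leq-1/R$.

For~$r=2R\cdot4^{-l}\geq C$, with~$l=0,1,2,\dots$, define
\[
\beta_r(x):=\beta(x)+r^{-3/2}|x|^2+Ar^{1/2}\bigl(1-e^{-\beta(x)/r}\bigr).
\]
If the constant~$A$ is large, then~$\Delta\beta_r\leq\Delta\beta$ in~$RU\cap B_r$. Also~$|\partial^j\beta_r|\leq Cr^{1-j}$ in~$B_{2r}$ for~$j\leq4$. Apply Proposition~\ref{p.pointwise} at scale~$r$ to~$\beta_r/r$ times a cutoff. We get~$\tilde\beta_r$ with
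\[
\L\tilde\beta_r\leq-1/R\quad\text{in }RU\cap B_r,\qquad\sup_{\eta_*\cap B_{r+1}}|\tilde\beta_r-\beta_r|\preceq\log^kr .
\]
Hence there is~$\mathcal Y\preceq1$, with~$\mathcal Y\geq C$, such that the supremum is at most~$r^{1/4}$ for all these radii~$r\geq\mathcal Y$.

Let~$M_r$ be the least~$M\geq1$ such that~$T/R\leq M(\beta+r^{1/2})$ on~$\eta_*\cap RU\cap(B_{r+1}\setminus B_r)$. In particular~$M_{2R}=1$. Let~$r\geq\mathcal Y$. Within distance one of~$RU\cap B_r$ we have~$\beta_r\geq-C\geq-r^{1/4}$. The comparison principle in~$\eta_*\cap RU\cap B_r$ therefore gives
\[
T/R\leq M_r(\tilde\beta_r+2r^{1/4})\leq M_r\bigl((1+Ar^{-1/2})\beta+r^{-3/2}|x|^2+3r^{1/4}\bigr).
\]
For~$|x|\leq r/2$, the last two terms in the bracket add up to at most~$(r/4)^{1/2}$. Thus~$M_{r/4}\leq(1+Ar^{-1/2})M_r$, and so~$M_r\leq C$ for all~$r\geq\mathcal Y$.

If~$\mathcal Y\leq2R$, the last display at the smallest such~$r$ gives~$T\leq CR\mathcal Y$ in~$B_{2dL}$. In any case, comparison with~$\tilde\beta_{2R}$ gives~$\sup T\preceq R^2$. This suffices on the event~$\mathcal Y>2R$, whose indicator is~$\preceq R^{-1}$.
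\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.error}, upper bounds]
Multiply~$g$ by a cutoff which equals one on~$B_{3/2}$ and is supported in~$B_2$. This does not change~$u-\uhom$. Let~$\tilde u$ be given by Proposition~\ref{p.pointwise}, and put~$\Omega:=\eta_*\cap RU$. The function~$v_0:=u-\tilde u$ is harmonic in~$\Omega$, and equals~$\uhom-\tilde u$ outside. The maximum principle gives the bound on~$\sup|u-\uhom|$.

Since~$\L|v_0|^p\geq0$ in~$\Omega$ and~$T\geq0$, we have~$\int|v_0|^p\L T\,dm\geq0$. That is,
\[
\int_\Omega|v_0|^p\,dm\leq\int_{\eta_*\setminus\Omega}|\uhom-\tilde u|^p\,\L T\,dm .
\]
Only~$CR^{d-1}$ blocks contribute to the right side. By Proposition~\ref{p.pointwise} and Lemma~\ref{l.torsion}, each contributes at most~$R(Y_z\Er)^p$ with~$Y_z\preceq1$. Hence~$\|v_0\|_{\uL^p(RU)}\preceq\Er$. With Proposition~\ref{p.pointwise}, this proves the first bound in~\eqref{e.upper}.

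For the gradient, write
\begin{equation}\label{e.split}
u-\uhom=\indc_\Omega\,\phi_i\partial_i\uhom+f,\qquad f:=\indc_\Omega(u-\hat u).
\end{equation}
Then~$v_0=f-(1-\indc_\Omega)\phi_i\partial_i\uhom+(\hat u-\tilde u)$. Test the equation for~$v_0$ with~$f$. The middle term contributes only on the edges which leave~$\Omega$. We obtain
\begin{equation}\label{e.f}
\|\nabla f\|\preceq R^{d/2-1}\bigl(\Er+\lambda^{-1/2}R^{-1/2}\mu(R)\bigr)\leq CR^{d/2-1}\bigl(R^{-2}+\lambda^{-1/2}R^{-1/3}\bigr).
\end{equation}
By the product rule and~\eqref{e.phi.sup}, it follows that
\begin{equation}\label{e.H1}
R\,\bigl\|\nabla(u-\uhom)-\{\partial_i\uhom\}\nabla\phi_i\bigr\|_{\uL^2(RU)}\preceq R^{-2}+\lambda^{-1/2}R^{-1/3}.
\end{equation}
Since~$\nabla\phi_i\preceq\lambda^{-1/2}$ on blocks, this proves the second bound in~\eqref{e.upper}.
\end{proof}

\section{Lower bounds}

\subsection{Fluctuations of the corrector}

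\begin{proposition}\label{p.lower}
Let~$C\leq r_0<r_1$ be powers of two. Let~$\bar v:=\sum V_r$ and~$S^2:=\sum r^{2-d}$, where both sums run over the powers of two in~$[r_0,r_1)$. Then, for~$|e|=1$,
\[
\E|Z|\geq c\lambda^{-1/2}S,\qquad\text{where}\quad Z:=\int\nabla[\phi_e]\cdot\partial\bar v=\int[\phi_e]\,(\Psi_{r_1}-\Psi_{r_0}).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{p.conc}, $Z\preceq\lambda^{-1/2}S$. By H\"older's inequality it is thus enough to show that~$\E Z^2\geq c\lambda^{-1}S^2$. We do this by correlating~$Z$ with a linear statistic of~$\eta$.

\step1 By invariance under translations and orthogonal maps, there is a number~$\beta$ such that~$\lambda\E b_x(\psi^x_e,\psi_{e'})=\beta\,e\cdot e'$ for almost every~$x$. We claim that~$\beta\geq c$. Let~$x$ be uniform in~$Q_0$, let~$W=W(0)$, and put~$X:=\lambda b_x(\psi^x,\psi)$. By~\eqref{e.wx.energy} and~\eqref{e.bx}, we have~$0\leq X\preceq1$ and
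\[
\lambda b_x(\psi,\psi)\leq2\lambda b_x(\psi^x,\psi^x)+2\lambda b_x(w_x,w_x)\leq CW^{6d}X .
\]
Both ends of an edge lie in~$\mathcal V_x$ whenever~$x$ is within distance~$\frac12$ of its midpoint. Hence
\[
c\,\ahom\leq\lambda^{-2}\,\E\sum_{y,y'\in\mathcal V_x}(\psi(y)-\psi(y'))^2=2\,\E\bigl[|\mathcal V_x|\,b_x(\psi,\psi)\bigr]\leq C\,\E[W^{6d+1}X]\leq C(\E X)^{1/2}.
\]
Since~$\beta=\E X$, the claim follows.

\step2 Let~$\ep:=\mu(r_0)r_0^{-d/2}$. We claim that
\begin{equation}\label{e.response}
\bigl\|\lambda\ahom\,\E\D_xZ+\beta\,e\cdot\partial\bar v(x)\bigr\|_{L^2(dx)}\leq C\ep .
\end{equation}
Let~$\hat v$ be the two-scale expansion of~$\bar v$. Let~$v'$ represent the functional
\[
\zeta\mapsto\langle\nabla\hat v,\nabla\zeta\rangle-\ahom\int\nabla[\zeta]\cdot\partial\bar v .
\]
Apply the last statement of Lemma~\ref{l.twoscale} to each~$V_r$, at scale~$r$. The functional vanishes on constants, so~$\int h=0$. Hence~$|\int h[\zeta]|\leq Cr\|h\|_{L^{p_0'}}\|\nabla[\zeta]\|_{L^{p_0}(B_{5r})}$. With~\eqref{e.local} and~\eqref{e.overlap}, this gives
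\[
\|\nabla v'\|\preceq\sum_r\mu(r)r^{-d/2}\leq C\ep .
\]
By~\eqref{e.wx}, we have~$\ahom\int\nabla[w_x]\cdot\partial\bar v=-b_x(\psi^x,\hat v-v')$. For~$x\in Q_z$, the quantity
\[
\lambda\ahom\,\D_xZ+\lambda\,\partial_i\bar v(x)\,b_x(\psi^x,\psi_i)
\]
is therefore the sum of three terms.
\begin{itemize}
\item The change of coarsening. By~\eqref{e.sens.coarse} it is~$\preceq\sum_rr(r+|z|)^{-d-1}$.
\item The term~$\lambda b_x(\psi^x,v')$. Its first absolute moment is at most~$C\,\E[N_{v'}(z)^2]^{1/2}$.
\item The term~$-\lambda b_x(\psi^x,\hat v-\partial_i\bar v(x)\psi_i)$. By Taylor expansion and~\eqref{e.phi.sup}, it is~$\preceq\sum_r\mu(r)r^{-d}\indc_{\{|z|\leq3r\}}$.
\end{itemize}
Each of these bounds has~$\ell^2$ norm in~$z$ at most~$C\ep$. By stationarity the same bounds hold for any translate of the grid of blocks; we explain why they give~\eqref{e.response} directly. For the first and third terms, Jensen's inequality bounds the~$L^2(Q_z)$ norm of the conditional expectation given~$x$ by the second moment. For the second term, $N_{v'}(z)$ does not depend on~$x$, and~\eqref{e.bx} and~\eqref{e.wx.energy} bound the term by~$CW(z)^{6d}N_\psi(z)N_{v'}(z)$ for almost every~$x\in Q_z$. This proves~\eqref{e.response}.

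\step3 Let~$f:=e\cdot\partial\bar v$. By the Mecke formula, $\sum_{x\in\eta}f(x)$ has variance~$\lambda\|f\|_{L^2}^2$, and its covariance with~$Z$ is~$\lambda\int f(x)\,\E\D_xZ\,dx$. By Cauchy--Schwarz and~\eqref{e.response},
\[
\ahom\,\lambda^{1/2}\,\E[Z^2]^{1/2}\geq\beta\|f\|_{L^2}-C\ep .
\]
Each~$V_r$ is radial and nondecreasing in~$|x|$, because~$\int_{B_t}(\Psi_r-\Psi_{2r})\geq0$ for all~$t$. Hence~$\|f\|_{L^2}\geq cS$. Finally~$\ep\leq S\mu(r_0)/r_0$, which is a small multiple of~$S$ when~$r_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.corr}, lower bounds]
Take~$r_1=2r_0$, with~$r/4<r_0\leq r/2$. By~\eqref{e.Vr}, one of the functions~$g=cr^{-1}\partial_iV_{r_0}\in\T_r$ gives the lower bound for~\eqref{e.clt}. Next take~$r_0$ to be a constant. Then~$\E|Z|\leq C\,\E[\|\nabla\phi_e\|^2_{L^2(Q_0)}]^{1/2}$, by~\eqref{e.local} and~\eqref{e.overlap}. Thus
\begin{equation}\label{e.grad.lower}
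\E\|\nabla\phi_e\|^2_{L^2(Q_0)}\geq c\lambda^{-1}|e|^2 .
\end{equation}
By~\eqref{e.pyth}, this gives~$\sigma-\ahom\geq c/\lambda$.
\end{proof}

\subsection{The homogenization error}

\begin{proof}[Proof of Theorem~\ref{t.error}, lower bounds]
Let~$\mathsf e_0$ and~$\mathsf e_1$ be the two left sides in~\eqref{e.lower}, and put~$\tau:=\lambda^{-1/2}R^{-1}\mu(R)$. Constants may now depend on~$(U,g)$, and~$R$ is large. Fix a ball~$B$ compactly contained in~$U$ on which~$|\partial g|\geq c$. By~\eqref{e.H1} and~\eqref{e.grad.lower},
\begin{equation}\label{e.e1}
\mathsf e_1\geq c\lambda^{-1/2}-CR^{-2}.
\end{equation}

\step1 We show that~$\mathsf e_0\geq c\tau$ if~$\lambda\leq R^3$. In Proposition~\ref{p.lower}, take~$r_0$ constant and~$r_1\asymp R^{1/4}$. Then~$S\asymp\mu(R)$. For~$z\in RB$ and~$v:\eta_*\to\R$, put
\[
\mathcal A_zv:=\int[v]\,(\Psi_{r_1}-\Psi_{r_0})(\cdot-z)=\int\nabla[v]\cdot\partial\bar v(\cdot-z).
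\]
We apply~$\mathcal A_z$ to~\eqref{e.split}. For all~$x\in\eta_*$ we have~$|\indc_\Omega(x)\partial\uhom(x)-\partial\uhom(z)|\leq C|x-z|R^{-2}$. So~\eqref{e.phi.sup} gives
\[
\mathcal A_z(\indc_\Omega\phi_i\partial_i\uhom)-\partial_i\uhom(z)\,\mathcal A_z\phi_i\preceq\tau r_1/R .
\]
By Proposition~\ref{p.lower}, $\E|\partial_i\uhom(z)\mathcal A_z\phi_i|\geq c\tau$. Since~$\|\partial\bar v\|_{L^1}\leq Cr_1$ and~$\lambda\leq R^3$, the estimate~\eqref{e.f} gives
\[
\E\sum_{z\in RB}|\mathcal A_zf|\leq Cr_1R^{d/2}\,\E[\|\nabla f\|^2]^{1/2}\leq C\tau R^{d-1/12}.
\]
Therefore~$\E\sum_{z\in RB}|\mathcal A_z(u-\uhom)|\geq c\tau R^d$.

On the other hand, $|[v](z)|\leq C\|v\|_{L^2(B_{W(z)}(z))}$, because the cores used in~$[v]$ have at least~$c\lambda$ points. Arguing as for~\eqref{e.overlap}, we get
\[
\sum_{z\in RB}|\mathcal A_zv|\leq C\sum_{z\in B_R}|[v](z)|\leq C\Bigl(\sum_{z\in B_R}W^{2d}\Bigr)^{1/2}\|v\|_{L^2(\Rd)}.
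\]
With~$v=u-\uhom$, this gives~$c\tau R^d\leq CR^d\mathsf e_0$.

\step2 We show that there is~$\ep>0$ such that~$\min\{\mathsf e_0,\mathsf e_1\}\geq cR^{-2}$ whenever~$\tau\leq\ep R^{-2}$. Note that then~$\lambda\geq R^2/\ep^2$. Choose~$\zeta_0\in C_c^\infty(U)$ with~$\int\zeta_0\Delta^2g>0$. Let~$\bar\zeta:=\zeta_0(\cdot/R)$, and let~$\hat\zeta$ be its two-scale expansion. Put~$F:=\L\uhom-\kappa\Delta\uhom$. By~\eqref{e.dirichlet},
\[
X:=\int F\hat\zeta\,dm=\int(\uhom-u)\,\L\hat\zeta\,dm=\langle\nabla(u-\uhom),\nabla\hat\zeta\rangle .
\]
On blocks, $\nabla\hat\zeta\preceq R^{-1}$, and~$\L\hat\zeta\preceq R^{-2}$ by Lemma~\ref{l.twoscale}. So~$\E X\leq CR^{d-2}\min\{\mathsf e_0,\mathsf e_1\}$.

We now bound~$\E X$ from below. By Taylor expansion and~\eqref{e.theta}, $F\preceq\tau+R^{-3}$ on blocks. Also~$\hat\zeta-\bar\zeta\preceq\tau$ on blocks. Replacing~$\hat\zeta$ by~$\bar\zeta$ thus changes~$\E X$ by at most~$C\ep R^{d-4}$. By~\eqref{e.plain}, extending the sum from~$\eta_*$ to all of~$\eta$ changes it by at most~$CR^d\lambda^{-3}\leq C\ep R^{d-4}$. The Mecke formula then gives
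\[
\E X=\int\bar\zeta(x)\Bigl(\int_{B_1}\bigl(\uhom(x+h)-\uhom(x)\bigr)dh-\kappa\Delta\uhom(x)\Bigr)dx+O(\ep R^{d-4}).
\]
The inner integral equals~$\sigma\Delta\uhom+\sigma'\Delta^2\uhom+o(R^{-4})$, where~$\sigma'=\sigma'(d)>0$ and the remainder does not depend on~$\lambda$. Moreover~$|\kappa-\sigma|\leq C/\lambda\leq C\ep R^{-2}$. So~$\E X\geq cR^{d-4}$ if~$\ep$ is small and~$R$ is large.

\step3 Suppose that~$\tau\leq\ep R^{-2}$. Then Step~2 gives~$\mathsf e_0\geq c\Er$, and Step~2 together with~\eqref{e.e1} gives the bound on~$\mathsf e_1$. Suppose instead that~$\tau>\ep R^{-2}$. Then~$\lambda\leq R^3$ for large~$R$, and the two bounds follow from Step~1 and~\eqref{e.e1}.
\end{proof}

\subsection{The minimal scale}

\begin{proof}[Proof of Theorem~\ref{t.reg}, lower bound]
We build an insulated wire which is attached to the cluster at its midpoint. Let~$R:=Kr$ with~$K$ large. For integers~$|i|\leq2R$, let~$O_i$ be the ball of radius~$\frac1{100}$ centered at~$\frac34ie_1$. Let~$\mathcal U\subseteq B_{2R}$ be the closed unit neighborhood of~$\bigcup_{i\neq0}O_i$. It contains~$O_0$. With probability at least~$e^{-C\lambda R}$, each~$O_i$ contains exactly~$\lceil\lambda\rceil$ points and~$\mathcal U$ contains no others.

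Let~$O'$ be the ball of radius~$\frac1{100}$ centered at~$\frac9{10}e_2$. It is disjoint from~$\mathcal U$, and its points are within distance one of those of~$O_0$. Since~$\eta_*$ meets~$B_{3R}$ with probability at least~$c$, there is a ball~$O''$ of radius~$\frac1{100}$ near~$\partial B_{3R}$ with the following property. With probability at least~$cR^{-d}$, it contains a point connected to infinity in~$\eta\setminus B_{3R}$. Join~$O'$ to~$O''$ by a chain of~$CR$ such balls which avoids~$\mathcal U$, with consecutive centers at distance at most~$\frac12$. By the Harris--FKG inequality~\cite{LP}, $O'$ is connected to infinity in~$\eta\setminus\mathcal U$ with probability at least~$e^{-CR}$. This event is independent of the previous one.

When both events occur, the points of all the~$O_i$ belong to~$\eta_*$. Put~$u:=i$ on~$O_i$, and~$u:=0$ elsewhere. Then~$u$ is harmonic in~$B_R$, and
\[
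\|\nabla u\|^2_{\uL^2(B_r)}\geq cr^{1-d},\qquad\|\nabla u\|^2_{\uL^2(B_R)}+R^{-2}\|u\|^2_{\uL^2(B_R)}\leq CR^{1-d}.
\]
If~$K=K(A,d,\lambda_0)$ is large, then~\eqref{e.lip} fails with constant~$A$, for either term of the minimum. Hence~$\X'>r$ on an event of probability at least~$e^{-C\lambda Kr}$.
\end{proof}

\end{document}
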